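# Newton polytopes of cluster variables in arbitrary rank, and a converse in matrix rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in a skew-symmetrizable cluster algebra of any rank, classical or quantum, a cluster monomial is up to a scalar the only element whose support lies in its Newton polytope. We then ask whether this property singles out the cluster monomials. For exchange matrices of any size whose matrix rank is two, we give a complete answer in the classical case. The property singles them out if and only if no matrix in the mutation class has a mutation-cyclic $3\times3$ principal submatrix with positive Markov constant.

Along the way, we determine the Newton polygon of every cluster variable for these matrices from its denominator vector.

## 1. Introduction

The cluster algebras of Fomin and Zelevinsky [FZ] are generated by cluster variables, which are defined by a recursion. Each cluster variable is a Laurent polynomial in any given cluster. It is much harder to say which Laurent polynomials arise in this way.

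Lee, Li and Schiffler [LLS] proposed to approach this through the support, and posed two problems for a cluster variable $z$.

(a) Determine the Newton polytope of $z$.

(b) Find a region of $\mathbb R^n$ such that the scalar multiples of $z$ are the only elements of the algebra supported in it.

They solved both in rank 3, after the rank 2 case had been settled in [LLZ]. Their characterization applies to a polynomial already known to be a cluster variable. To recognize cluster variables one needs a converse.

(c) If every power of an element is determined by its Newton polytope, is the element a cluster monomial?

In this paper we solve (b) in every rank and record a tropical formula for (a) (Theorem 5.1). These have short proofs. Most of the paper concerns exchange matrices of matrix rank two, which may have any size and include those of [LLS]. For them we construct the Newton polygons explicitly (Theorem 5.2) and answer (c) completely (Theorem 5.3). The answer to (c) is not always positive, but every obstruction is visible on three indices. When there is no obstruction, the cluster variables are recognized by one inequality for the area of the Newton polygon (Corollary 5.4).

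Question (c) is a Newton polytope counterpart of the reachability conjectures [Qin, Remark 5.9], [BFL], which predict that rigid objects and real basis elements come from cluster monomials. We assume no reddening sequence and no categorification. We do not answer (c) when the matrix rank is four or more.

Tropical mutation and its relation to valuations are due to [FG] and [GHKK]; see [CMMM] for recent developments. The formula in Theorem 5.1(1) can also be deduced from positivity, and our uniqueness argument follows the plan of [LLS, §6]. Newton polytopes of $F$-polynomials are studied in [LP] and in [Cao], where they are used to distinguish cluster monomials from one another.

The surfaces we use are those of Gross, Hacking and Keel [GHK]. Over $\mathbb C$, any two toric models of a log Calabi–Yau surface are related by elementary transformations [Bl], [HK, Proposition 3.27]. Related results on rigid Laurent polynomials in two variables are in [CFP] and [CKPT]. In those settings the blown-up points can be treated one at a time. A cluster mutation moves a whole Galois orbit of points, possibly with multiplicity, and this causes the exceptions in Theorem 5.3. The idea of moving along the boundary of the pseudo-effective cone comes from the Sarkisov program [HM].

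Section 2 recalls the rank 3 case, and Section 3 collects notation and preliminary facts. Section 4 translates (c) into a question about curves on a surface. The main theorems are stated in Section 5 and proved in Section 6. Section 7 contains an example, and Section 8 treats quantum cluster algebras.

## 2. Rank 3

Let $B$ be a skew-symmetrizable $3\times3$ matrix with nonzero columns $B_1,B_2,B_3$. These columns lie in a plane.

**Theorem 2.1** ([LLS, Theorem 5.1]). *Let $z$ be a non-initial cluster variable with principal coefficients and denominator vector $\mathbf d$. Its Newton polytope is a possibly degenerate quadrilateral $\mathbf P_{\mathbf d}$ with sides $d_1B_1$, $d_2B_2$, $d_3B_3$ and $-\sum d_kB_k$. Up to normalization, $z$ is the only Laurent polynomial that is supported in $\mathbf P_{\mathbf d}$ and satisfies the divisibility condition* (DC) *below.*

The quadrilateral is defined for every nonzero $\mathbf d\ge0$, whether or not $\mathbf d$ is a denominator vector. Section 7 shows that these conditions can single out a polynomial that is not a cluster variable.

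## 3. Preparation

### 3.1. Notation and facts on cluster algebras

Let $B=(b_{ij})$ be an $n\times n$ integer matrix with columns $B_k$, and suppose $\delta_ib_{ij}=-\delta_jb_{ji}$ for positive integers $\delta_i$. We use principal coefficients and extend scalars to $K=\mathbb Q(y_1,\dots,y_n)$.

Once a seed $t$ is fixed, we write $x_k$, $y_k$ and $B$ for its data. The $y_k$ are algebraically independent and generate $K$, because the $C$-matrix has determinant $\pm1$ [NZ]. Put $\hat y_k=y_kx^{B_k}$. Up to a factor in $K^\times$, the exchange relation is
$$x_kx_k'=(1+\hat y_k)\prod_i x_i^{[-b_{ik}]_+}.$$

Let $f$ be a Laurent polynomial over $K$. Fix $k$, and let $f_j$ be the part of $f$ of degree $j$ in $x_k$. Then $f$ stays Laurent after mutation at $k$ exactly when

**(DC)** $(1+\hat y_k)^{-j}$ divides $f_j$ for all $j<0$.

Equivalently, $\nu_k(f)\ge0$ for the valuation
$$\nu_k(f)=\min_j\big(j+\operatorname{ord}_{1+\hat y_k}f_j\big).$$

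For $J\subseteq\{1,\dots,n\}$, let $\mathcal U_J$ be the ring of Laurent polynomials satisfying (DC) for all $k\in J$. A *$J$-seed* is a seed obtained from $t$ by mutations in $J$. Its variables with index in $J$ are *$J$-variables*, and they form a *$J$-cluster*. The extended exchange matrix has full rank, so $\mathcal U_J$ is the same for all $J$-seeds [BFZ, Corollary 1.7 and Proposition 1.8]. For $J=\{1,\dots,n\}$ we obtain the upper cluster algebra $\mathcal U$.

Write $\operatorname{Newt}(f)\subset\mathbb R^n$ for the convex hull of the $x$-exponents of $f$. Put $d_k(f)=-\min\{p_k:p\in\operatorname{Newt}(f)\}$. We need two known facts.

- Non-initial cluster variables have nonnegative denominator vectors [CL], [LLS, Theorem 4.1]. In particular, cluster variables that are proportional over $K$ are equal.
- The seeds containing a given set of cluster variables form a connected subgraph of the exchange graph [CL].

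**Definition 3.1.** A nonzero $z\in\mathcal U$ is *rigid* if, for every $N\geq1$, each $f\in\mathcal U$ with $\operatorname{Newt}(f)\subseteq \operatorname{Newt}(z^N)$ lies in $Kz^N$.

### 3.2. A mutation lemma

For $\xi\in\mathbb R^n$, let $h^t_f(\xi)$ be the maximum of $\xi\cdot p$ over $\operatorname{Newt}(f)$. Since $h_{fg}=h_f+h_g$, this definition extends to nonzero rational functions.

Let $\tau_k$ be the bijection of $\mathbb R^n$ that fixes the coordinates $\xi_i$ with $i\ne k$ and replaces $\xi_k$ by
$$\xi_k'=\max\Big(\sum_i[b_{ik}]_+\xi_i,\ \sum_i[-b_{ik}]_+\xi_i\Big)-\xi_k .$$

**Lemma 3.2.** *If $t'=\mu_k(t)$, then $h^{t}_f(\xi)=h^{t'}_f(\tau_k\xi)$ for every nonzero rational function $f$.*

*Proof.* Write $x_kx_k'=P$, so that $\xi_k+\xi'_k=h_P(\xi)$. It suffices to treat $f=\sum_j x_k^jg_j$, where the $g_j$ are rational functions of the other variables. Then $f=\sum_j (x_k')^{-j}P^jg_j$, and
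$$h^{t'}_f(\tau_k\xi)=\max_j\big(-j\xi_k'+jh_P(\xi)+h_{g_j}(\xi)\big)=\max_j\big(j\xi_k+h_{g_j}(\xi)\big)=h_f^t(\xi).\qquad\square$$

Hence inclusions between Newton polytopes of elements of $\mathcal U$ do not depend on the seed, and neither does rigidity. Taking $\xi=-e_i$ and $\xi=e_k$ shows how denominators change under $\mu_k$:
$$d_i'(f)=d_i(f)\quad(i\ne k),\qquad d_k'(f)=\max\{p_k:p\in\operatorname{Newt}(f)\}.\tag{3.1}$$

### 3.3. Matrix rank two

We say that $B$ is *planar* if it has matrix rank two and no zero column. This property is preserved by mutation. Assume for now that $B$ is planar, and put $L=B\mathbb Z^n\cong\mathbb Z^2$.

The rule $\omega(B_k,u)=\delta_ku_k$ defines a nonzero skew form on $L_{\mathbb R}$. We use it to orient this plane. Write
$$B_k=r_kw_k,\qquad p_k|_L=s_kv_k,$$
where $w_k\in L$ and $v_k\in L^*$ are primitive and $r_k,s_k$ are positive integers. Then
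$$\det\nolimits_L(B_k,u)=\frac{r_k}{s_k}\,u_k\qquad(u\in L).\tag{3.2}$$
So the numbers $r_k/s_k$ are proportional to the $\delta_k$. A side of a polygon with inner normal $v_k$, traversed counterclockwise, points in the direction of $B_k$.

Grade Laurent polynomials by $\mathbb Z^n/L$, with $K$ in degree zero. The ring $\mathcal U_J$ is graded, and cluster variables are homogeneous. The grading does not depend on the seed. Indeed, $\mu_k(B)=EBF$ with $E,F\in GL_n(\mathbb Z)$, where $E$ expresses the degrees of one cluster in terms of the other [BFZ, (3.2)].

A $3\times3$ exchange matrix is *cyclic* if $b_{12},b_{23},b_{31}$ are nonzero and of the same sign, and *acyclic* otherwise. It is *mutation-cyclic* if every matrix in its mutation class is cyclic. The *Markov constant* of a cyclic matrix is
$$\mathsf C=|b_{12}b_{21}|+|b_{23}b_{32}|+|b_{31}b_{13}|-|b_{12}b_{23}b_{31}|.$$

**Definition 3.3.** A $3\times 3$ exchange matrix is *exceptional* if it is mutation-cyclic and $\mathsf C>0$.

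### 3.4. Facts on surfaces

Our surfaces are projective, have quotient singularities, and are defined over $K$. Intersection numbers are taken over $K$. We use the Hodge index theorem, Riemann–Roch, and the cone and contraction theorems [Ta]. We also use Zariski's lemma: a set of components of fibers of a fibration is negative definite if it contains no whole fiber.

Every pseudo-effective class has a Zariski decomposition $\Delta=P+N$; see [La, §2.3.E], applied to a resolution. Here $P$ is nef, $N$ is effective with negative definite support, and $P$ is orthogonal to the components of $N$. The class $\Delta$ is big exactly when $P^2>0$. If $\Delta$ is the sum of a nef class and an effective divisor $N'$, then $N\le N'$.

**Lemma 3.4.** *Let $P$ be a nef class on such a surface $Y$, with $P^2=0$ and $K_Y\cdot P<0$. Then $P$ is a positive multiple of the fiber class of a fibration over a curve.*

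*Proof.* The face $P^\perp$ of the closed cone of curves contains $P$, so it contains a $K_Y$-negative extremal ray. Contract this ray. If the contraction is birational, $P$ descends to a class with the same properties, and we repeat. Otherwise the base is a curve, because $P\neq0$. Then $P$ is proportional to the fiber class by the Hodge index theorem. $\square$

## 4. Rigid elements are negative configurations of curves

In this section $B$ is planar, and a seed and a subset $J$ are fixed.

### 4.1. The surface

Let $\Xi$ be the set of rays of a complete fan in $L^*_{\mathbb R}$ that contains $v_j$ for all $j\in J$. Let $S$ be the corresponding toric surface, with torus $\operatorname{Spec}K[L]$.

On the boundary divisor of $v_j$, the equation $1+\hat y_j=0$ defines a closed point of degree $r_j$. These points are distinct. Put $u=1+\hat y_j$, and let $\tau$ be a monomial that is a local equation of the boundary divisor. Blow up the ideal $(\tau,u^{s_j})$ for each $j\in J$, and call the result
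$$\pi:Y=Y_J(\Xi)\to S.$$

The two charts of each blow-up are $\tau=u^{s_j}a$ and $u^{s_j}=\tau b$. So $Y$ has quotient singularities, and the order of vanishing along the exceptional prime divisor $E_j$ is $\nu_j$.

Let $D=\sum_{v\in\Xi} D_v$ be the strict transform of the toric boundary. A computation in the first chart gives
$$K_Y\sim-D,\qquad E_j\cdot D_{v_j}=r_j,\qquad E_j^2=-r_j/s_j.\tag{4.1}$$
The curve $E_j$ meets no other boundary component. A prime divisor that is not a component of $D$ will be called an *interior curve*.

A homogeneous element has the form $f=x^g\varphi$ with $\varphi\in K(L)$. Define
$$\operatorname{Div}f=(\text{interior part of }\operatorname{div}\varphi)+\sum_{j\in J}g_jE_j .$$
This does not depend on the choice of $g$. The coefficient of $E_j$ in $\operatorname{Div} f$ is $\nu_j(f)$. Therefore $f\in\mathcal U_J$ if and only if $\operatorname{Div}f\geq0$.

Since $K[L]$ is factorial, $\operatorname{Div}$ identifies the nonzero homogeneous elements of $\mathcal U_J$, modulo units, with the effective sums of interior curves. The units are the scalar multiples of monomials in the $x_k$ with $k\notin J$. Also $\operatorname{Div}x_j=E_j$ for $j\in J$.

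**Lemma 4.1.** *Given finitely many $J$-seeds, one can enlarge $\Xi$ so that $Y$, $D$ and $\operatorname{Div}$ are the same for all of them.*

*Proof.* The function field of $Y$ consists of the quotients of homogeneous elements of $\mathcal U_J$ of equal degree. The orders along interior curves are read off from factorization in $\mathcal U_J$. Neither depends on the seed.

The orders along boundary curves are restrictions of valuations $f\mapsto-h_f(\xi)$. By Lemma 3.2, the set of these valuations does not depend on the seed either. We can therefore choose one finite set of them that defines an admissible $\Xi$ for each of the given seeds.

The resulting normal projective surfaces have the same prime divisors. A birational map between such surfaces is an isomorphism, since no curve on its graph is contracted by both projections. $\square$

Call a finite set of interior curves *negative* if its intersection matrix is negative definite on $Y_J(\Xi)$ for some $\Xi$. The same then holds for every larger $\Xi$. By Lemma 4.1, this notion does not depend on the $J$-seed.

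### 4.2. Intersection numbers

Let $C=\operatorname{Div}z$ be an interior curve different from all the $E_j$. Put $d_j=d_j(z)$. Then $\nu_j(z)=0$, so $d_j\ge0$ for $j\in J$.

Take a fan that refines the normal fan of $\operatorname{Newt}(z)$. The local equation of $\pi(C)$ at the $j$-th center has $\nu_j$-value $d_j$. Hence $C=\pi^*\pi(C)-\sum_{j\in J} d_jE_j$. Toric intersection theory and (4.1) give
$$C^2=2\operatorname{area}_L(\operatorname{Newt}z)-\sum_{j\in J}\frac{r_j}{s_j}d_j^2,\tag{4.2}$$
$$C\cdot D_v=\ell_v-\sum_{j\in J,\ v_j=v}r_jd_j\ \ge 0.\tag{4.3}$$
Here $\ell_v$ is the lattice length of the side with inner normal $v$. A segment is regarded as a polygon with two sides.

**Lemma 4.2.** *For such a fan, $C\cdot D>0$.*

*Proof.* By (DC), the part of $z$ on the side with normal $v$ is divisible by $\prod_{v_j=v}(1+\hat y_j)^{d_j}$. If $C\cdot D=0$, then (4.3) shows that the quotient is a single term. So the coefficients at the two ends of this side have ratio $\prod_{v_j=v}y_j^{d_j}$.

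Going once around the polygon gives $\prod_{j\in J}y_j^{d_j}=1$. Hence all $d_j$ vanish and the polygon is a point. Then $z$ is a unit, a contradiction. $\square$

### 4.3. Rigidity

**Theorem 4.3.** *Let $J=\{1,\dots,n\}$. A nonzero $z\in\mathcal U$ is rigid if and only if it is homogeneous and the components of $\operatorname{Div}z$ form a negative set.*

*Proof.* The homogeneous components of $z$ lie in $\mathcal U$ and are supported in $\operatorname{Newt}(z)$. So a rigid element is homogeneous.

Now let $z$ be homogeneous, put $Z=\operatorname{Div}z$, and take $\Xi$ large. Multiplication by $z^N$ identifies $H^0(Y,NZ)$ with the space of $f\in\mathcal U$ that have the degree of $z^N$ and satisfy $\operatorname{Newt}(f)\subseteq\operatorname{Newt}(z^N)$.

Suppose that $z$ is rigid. The nef part $P$ of $Z$ is a $\mathbb Q$-divisor with $0\le P\le Z$. If $P\ne0$, then $-K_Y\cdot P=D\cdot P>0$ by (4.1) and Lemma 4.2. For sufficiently divisible $N$, Riemann–Roch gives
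$$h^0(NZ)\geq h^0(NP)\geq1+\tfrac12(N^2P^2+N\,D\cdot P)>1.$$
This contradicts rigidity. So $P=0$, and the support of $Z$ is negative definite.

Conversely, suppose that the support is negative definite. Then $h^0(NZ)=1$ for all $N$. Let $f\in \mathcal U$ be supported in $\operatorname{Newt}(z^N)$. We may assume that $f$ is nonzero and homogeneous. Its degree differs from that of $z^N$ by a torsion element, so $f^e\in Kz^{Ne}$ for some $e\geq1$. Therefore $\operatorname{Div}f=NZ$ and $f\in Kz^N$. $\square$

## 5. Main Theorems

For a seed $t$, let $\tau_t$ be the composition of the maps $\tau_k$ along a mutation sequence from the initial seed to $t$.

**Theorem 5.1.** *Let $B$ be any skew-symmetrizable matrix, and let $z=\prod_i x_{i;t}^{m_i}$ be a cluster monomial.*

1. *The Newton polytope of $z$ is $\{p:\xi\cdot p\le m\cdot\tau_t(\xi)\text{ for all }\xi\in\mathbb R^n\}$.*
2. *Let $\xi^0,\dots,\xi^n$ be the preimages under $\tau_t$ of $-\sum e_i,e_1,\dots,e_n$. Put*
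$$U(z)=\{p:\xi^i\cdot p\le m\cdot\tau_t(\xi^i)\text{ for }0\le i\le n\}.$$
*A Laurent polynomial that satisfies* (DC) *for all $k$ and is supported in $U(z)$ is a scalar multiple of $z$.*

*In particular, every cluster monomial is rigid.*

So $n+1$ linear inequalities always suffice for (b). In the planar case, the polytope can be found without a mutation sequence.

**Theorem 5.2.** *Let $B$ be planar, and let $z$ be a non-initial cluster variable with denominator vector $\mathbf d$. Then $\operatorname{Newt}(z)$ is the polygon obtained by placing the vectors*
$$d_1B_1,\ \dots,\ d_nB_n,\ -\sum_k d_kB_k$$
*end to end in counterclockwise order, and translating so that the minimum of each coordinate $p_k$ is $-d_k$.*

Our principal result is the converse to Theorem 5.1.

**Theorem 5.3.** *Let $B$ be planar. The following are equivalent.*

1. *Every rigid element of $\mathcal U$ is a scalar multiple of a cluster monomial.*
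2. *No matrix mutation equivalent to $B$ has an exceptional $3\times3$ principal submatrix.*

**Corollary 5.4.** *Assume that these conditions hold. Let $z\in\mathcal U$ be homogeneous, irreducible, and not proportional to an initial variable. Then $z$ is a scalar multiple of a cluster variable if and only if*
$$2\operatorname{area}_\omega(\operatorname{Newt}z)<\sum_k\delta_k\,d_k(z)^2 .$$

*Proof.* By (3.2) and (4.2), the inequality says that the curve $\operatorname{Div}z$ is negative. Apply Theorems 4.3, 5.1 and 5.3. $\square$

**Corollary 5.5.** *For a connected quiver on three vertices, the rigid elements are exactly the nonzero scalar multiples of cluster monomials, unless the quiver is mutation equivalent to an oriented triangle with arrow multiplicities $(2,b,b)$, $b\ge2$. For those quivers there are further rigid elements.*

*Proof.* The Markov constant is invariant in a mutation-cyclic class. Choose a member with multiplicities $a\le b\le c$ of least sum. Then $ab-c\ge c$, so $a\ge2$ and $b\le c\le ab/2$.

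On this interval, $\mathsf C=a^2+b^2+c^2-abc$ decreases with $c$. Hence
$$\mathsf C\le a^2-(a-2)b^2\le a^2(3-a).$$
So $\mathsf C>0$ forces $a=2$ and $c=b$. Conversely, the triangle $(2,b,b)$ with $b\ge 2$ has $\mathsf C=4$ and is mutation-cyclic by [BBH]. $\square$

## 6. Proof of the main theorems

### 6.1. Proof of Theorem 5.1

In the seed $t$, the Newton polytope of $z$ is the point $m$. Lemma 3.2 gives $h_z(\xi)=m\cdot\tau_t(\xi)$, which proves (1).

Let $f$ be as in (2). Then $f\in\mathcal U$, so $f$ is Laurent in $t$. By Lemma 3.2, each of its exponents $p$ in that seed satisfies $p_i\le m_i$ for all $i$, and $\sum p_i\ge\sum m_i$. Thus $p=m$. Applying this to the powers of $z$ proves rigidity. $\square$

### 6.2. Proof of Theorem 5.2

Take $J=\{1,\dots,n\}$. By Lemma 4.1, we may use one surface for the initial seed and for a seed containing $z$. In the latter seed, $\operatorname{Div}z$ is an exceptional curve, so it meets exactly one boundary component.

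Now apply (4.3) in the initial seed. Each side of $\operatorname{Newt}(z)$ is the sum of the vectors $d_kB_k$ that point in its direction, except for one side, which has an additional part. The sides add up to zero, so that part is $-\sum d_kB_k$. The translation is fixed by the definition of $\mathbf d$. $\square$

The rest of this section proves Theorem 5.3 by induction on $|J|$. We call the curve of a $J$-variable a *cluster curve*.

### 6.3. At most two mutable indices

**Lemma 6.1.** *If $|J|\le2$, every negative interior curve is a cluster curve.*

*Proof.* Suppose that $C=\operatorname{Div}z$ is not a cluster curve. In every $J$-seed, the $d_j(z)$ with $j\in J$ are nonnegative integers. Choose a $J$-seed that minimizes their sum.

By (3.1), the maximum of $p_j$ on $\operatorname{Newt}(z)$ is at least $d_j$. So the polygon has width at least $2d_j/s_j$ with respect to $v_j$. By (4.3), its side with normal $v_j$ has length at least $r_jd_j$. Therefore
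$$2\operatorname{area}_L(\operatorname{Newt}z)\ge 2\,\frac{r_j}{s_j}d_j^2\qquad\text{for each }j\in J.$$
There are at most two indices, so (4.2) gives $C^2\ge0$ for all large $\Xi$. $\square$

### 6.4. Moving through the big cone

Fix $Y=Y_J(\Xi)$ and an ample class $H$. Let $N^1(Y)$ be the space of real divisor classes, and let
$$\deg:N^1(Y)\to G$$
be the quotient by the span of the boundary components. The space $G$ is generated by the $\deg E_j$. Its relations are $\sum_{j\in J}m_j\deg E_j=0$ for $m\in L$. Thus
$$\dim G=|J|-\dim\operatorname{span}\{v_j:j\in J\}.\tag{6.1}$$

**Lemma 6.2.** *One can attach to every big class $A$ a finite set $\Sigma(A)$ of interior curves with the following properties.*

1. *$\Sigma(A)$ is negative.*
2. *$\deg A$ is a nonnegative combination of the degrees of the curves in $\Sigma(A)$.*
3. *If $C\in\Sigma(A)$, then $C\in\Sigma(A')$ for all $A'$ near $A$.*
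4. *If $C$ is an interior curve with $C^2<0$, then $C\in\Sigma(H+sC)$ for all large $s$.*

*Proof.* Let $\theta(A)>0$ be the largest number $\theta$ such that $A-\theta D$ is pseudo-effective. This function is concave on the big cone, hence continuous. The class
$$\Delta(A)=A-\theta(A)D=P+N$$
is not big, so its nef part satisfies $P^2=0$.

Suppose that $P\ne0$. Then $P\cdot A>0$ and $P\cdot\Delta(A)=0$, so $K_Y\cdot P<0$. By Lemma 3.4, $P=aF$, where $a>0$ and $F$ is the fiber class of a fibration. A general geometric fiber is a rational curve and meets $D$ with total multiplicity two. Since $D$ has at least three components, some fiber contains a boundary component.

Define $\Sigma(A)$ to consist of

- the interior components of $N$, and
- when $P\ne0$, the interior components of all fibers that contain a boundary component.

(1) This is clear if $P=0$. If $P\neq0$, all curves in $\Sigma(A)$ lie in fibers. They do not fill a fiber that contains a boundary component. They do not fill any other fiber, because $N$ is negative definite. Zariski's lemma applies.

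(2) We have $\deg A=\deg\Delta(A)$. The class $\Delta(A)$ is a nonnegative combination of boundary components and members of $\Sigma(A)$.

(3) First let $C$ be a component of $N$. Let $Q$ be the divisor supported on $N$ with $Q\cdot C=-1$ that is orthogonal to the other components of $N$. It is effective, because the intersection matrix of $N$ is negative definite with nonnegative off-diagonal entries. So $Q$ meets every curve other than $C$ nonnegatively.

We have $\Delta(A)\cdot Q<0$, and hence $\Delta(A')\cdot Q<0$ for $A'$ near $A$. This forces $C$ into the negative part of $\Delta(A')$.

It remains to show that if $P=aF\neq0$, then nearby classes give the same fibration. Write
$$\Delta(A')-\Delta(A)=\lambda H+\eta,\qquad \eta\cdot F=0.$$
Here $\lambda\ge0$, since $\Delta(A')\cdot F\ge0=\Delta(A)\cdot F$.

The space $F^\perp$ is spanned by finitely many components of fibers, and we can choose them so that $F$ is a strictly positive combination of them. So for $A'$ near $A$, the class $\frac a2F+\eta$ is an effective combination of fiber components. Thus
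$$\Delta(A')=\lambda H+\tfrac a2F+N',$$
where $N'$ is effective and contained in fibers.

The class $\Delta(A')$ is not big, so $\lambda=0$. Its negative part is at most $N'$. Its nef part is therefore nonzero and orthogonal to $F$, hence a positive multiple of $F$.

(4) Choose $c>0$ such that $P_0=H+cC$ is orthogonal to $C$. Then $P_0$ is nef and $P_0\cdot D>0$. Hence
$$\theta(H+sC)\le \frac{H\cdot P_0}{D\cdot P_0}\qquad\text{for all } s\geq 0.$$
So $\Delta(H+sC)\cdot C<0$ for large $s$, and $C$ lies in the negative part. $\square$

### 6.5. Three mutable indices

Suppose that $|J|=3$ and that the $v_j$ span the plane. Then $G\cong\mathbb R$. Let $B_J$ be the principal submatrix on $J$, and put $\gamma_j=\deg E_j$. The vector $\gamma$ is nonzero and satisfies $\sum_{j\in J}\gamma_jb_{jk}=0$ for all $k\in J$.

**Lemma 6.3.**

1. *If $B_J$ is not mutation-cyclic, there are cluster curves of positive degree and of negative degree.*
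2. *If $B_J$ is mutation-cyclic, the sign of $\deg$ can be chosen so that all cluster curves have positive degree. With this choice, for any $\Xi$, there is a big class of negative degree if and only if $\mathsf C(B_J)>0$.*

*Proof.* (1) Pass to a $J$-seed in which $B_J$ is acyclic. If $\gamma$ has entries of both signs, we are done. Otherwise assume $\gamma\ge0$. By acyclicity, there is a $k$ with $\gamma_k>0$ such that no $j$ has both $\gamma_j>0$ and $b_{jk}>0$. The exchange relation then gives the curve of $x_k'$ degree $-\gamma_k$.

(2) For a cyclic matrix, the entries of $\gamma$ are nonzero and of one sign. Adjacent seeds share variables, so this sign is the same in all $J$-seeds.

Write $J=\{1,2,3\}$. The plane $L_{\mathbb R}$ projects injectively to $\mathbb R^J$. Since $B_J$ is cyclic, there are positive integers $\alpha_j$ with $\sum\alpha_jB_j=0$. Let $H_0$ be the toric divisor class of the triangle with sides $\alpha_jB_j$, and put
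$$R=\pi^*H_0-\sum_j\alpha_jE_j .$$
By (4.1), $R$ is orthogonal to every boundary component and $R\cdot E_j>0$. So $R^\perp$ is the span of the boundary components, which is the kernel of $\deg$.

Put $\sigma_j=r_j/s_j$, and let $T$ be twice the area of the triangle. By (3.2), $T=\alpha_i\alpha_j\sigma_i|b_{ij}|$ for all $i\ne j$. Put $\Pi=|b_{12}b_{23}b_{31}|=|b_{21}b_{32}b_{13}|$. Then
$$\frac{\alpha_1^2\sigma_1}{T}=\frac{|b_{23}|}{|b_{21}b_{13}|}=\frac{|b_{23}b_{32}|}{\Pi},$$
and likewise for the other two indices. Therefore
$$R^2=T-\sum_j\alpha_j^2\sigma_j=-\frac{T}{\Pi}\,\mathsf C(B_J).$$

Suppose that $\mathsf C>0$. By the Hodge index theorem, $R^\perp$ contains a class of positive square. This class or its negative is big. The big cone is open, so it contains a class of negative degree.

Suppose that $\mathsf C\le0$. Then $R^\perp$ is negative semidefinite. If some big class had negative degree, adding a multiple of $E_1$ would give a big class of degree zero. We may take it rational and represent it by a divisor supported on $D$. Discarding the negative coefficients leaves a big effective divisor supported on $D$. Its nef part is supported on $D$ and has positive square, a contradiction. $\square$

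### 6.6. Proof of Theorem 5.3

**(2) implies (1).** Assume (2). We prove the following statement by induction on $|J|$, for all starting seeds:

> Every negative set of interior curves for $J$ is contained in the set of curves of one $J$-cluster.

The case $J=\emptyset$ follows from Lemma 6.1. For the inductive step, we first observe:

$(*)$ *A negative set that contains a cluster curve is contained in a $J$-cluster.*

Indeed, choose a $J$-seed in which that curve is $E_k$. The contraction $Y_J\to Y_{J\setminus\{k\}}$ maps the other curves to a negative set. By induction their images belong to a $(J\setminus\{k\})$-cluster. Adding $x_k$ gives the required $J$-cluster.

It remains to show that each negative curve $C$ is a cluster curve. By Lemma 6.1 we may assume $|J|\ge3$.

Fix $Y$ on which $C^2<0$. Call a big class $A$ of nonzero degree *good* if $\Sigma(A)$ consists of cluster curves. The set $\Sigma(A)$ is nonempty by Lemma 6.2(2). By $(*)$ and Lemma 6.2(1), it consists either entirely of cluster curves or entirely of other curves. By Lemma 6.2(3), both alternatives are open conditions on $A$. So goodness is locally constant on the set
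$$\Gamma=\{A\text{ big}:\deg A\ne0\}.$$
By Lemma 6.2(3) and (4), the curve $C$ belongs to $\Sigma(A)$ for some $A\in\Gamma$. It therefore suffices to find a good class in each connected component of $\Gamma$.

*Case 1: $\dim G\ge2$.* Then $\Gamma$ is an open convex set with a linear subspace of codimension at least two removed, so it is connected. Applying Lemma 6.2(3) and (4) to some $E_j$ gives a good class.

*Case 2: $\dim G=1$.* By (6.1), we are in the situation of §6.5. The set $\Gamma$ is the union of two convex sets $\Gamma_+$ and $\Gamma_-$, according to the sign of the degree.

Suppose that $C'$ is a cluster curve of positive degree, and enlarge $\Xi$ so that $(C')^2<0$. For large $s$, the class $H+sC'$ lies in $\Gamma_+$ and is good. The same argument applies to negative degree.

If $B_J$ is not mutation-cyclic, Lemma 6.3(1) thus gives good classes in both components. If $B_J$ is mutation-cyclic, then $\mathsf C(B_J)\le0$ by hypothesis. By Lemma 6.3(2), $\Gamma_-$ is empty and $\Gamma_+$ contains a good class. This completes the induction.

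Now take $J=\{1,\dots,n\}$, and let $z$ be rigid. By Theorem 4.3 and what we have just proved, $\operatorname{Div}z$ is the divisor of a cluster monomial. The units of $\mathcal U$ are the nonzero scalars, so (1) follows.

**(1) implies (2).** Suppose that $B_J$ is exceptional in some seed. By Lemma 6.3(2), the surface $Y_J$ carries a big class of negative degree. By Lemma 6.2(1) and (2), it carries a negative curve $C$ of negative degree. This curve is not the curve of a $J$-variable.

Take $\Xi$ large, and let $\operatorname{Div}z$ be the strict transform of $C$ on $Y_{\{1,\dots,n\}}$. Together with the $E_k$ for $k\notin J$, it forms a negative set. By Theorem 4.3, the element $z\prod_{k\notin J}x_k$ is rigid.

Suppose that this element were proportional to a cluster monomial. By unique factorization of divisors, $z$ would be proportional to a cluster variable that lies in a common cluster with all the $x_k$, $k\notin J$. The seeds containing these $x_k$ are connected, so that variable would be a $J$-variable. This contradicts the choice of $C$. $\square$

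## 7. Example

Consider the Markov matrix
$$B=\begin{bmatrix}0&2&-2\\-2&0&2\\2&-2&0\end{bmatrix}.$$
It is exceptional, with $\mathsf C=4$. Put $X=x_1^2$, $Y=x_2^2$ and $Z=x_3^2$. The exchange binomials are $Y+y_1Z$, $Z+y_2X$ and $X+y_3Y$. Every cluster variable has total degree $1$ in $x_1,x_2,x_3$.

Let $z=q/(x_1x_2^2x_3^2)$, where
$$q=(1+y_1^2y_2^2y_3^2)YZ+y_1Z^2+2y_1y_2XZ+y_1y_2^2X^2+2y_1y_2^2y_3XY+y_1y_2^2y_3^2Y^2 .$$
Condition (DC) holds, because
$$\begin{aligned}
q|_{X=0}&=(Y+y_1Z)(Z+y_1y_2^2y_3^2Y),\\
q|_{Y=0}&=y_1(Z+y_2X)^2,\\
q|_{Z=0}&=y_1y_2^2(X+y_3Y)^2 .
\end{aligned}$$
The conic $q=0$ is tangent to two coordinate lines at distinct points and is not a double line. So it is irreducible.

Here $\mathbf d=(1,2,2)$, and the Newton polygon is the triangle with sides $2B_1,2B_2,2B_3$. This is the shape described in Theorem 5.2, with additional side $B_1$. We have $r_j=1$ and $s_j=2$, so (4.2) gives
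$$(\operatorname{Div}z)^2=4-\tfrac12(1+4+4)=-\tfrac12 .$$

Thus $z$ is rigid. It also satisfies the normalization of [LLS]: its coefficients are coprime, and exactly one has a nonzero constant term, equal to $1$. But $z$ has total degree $-1$, so it is not a cluster variable.

At $y_1=y_2=y_3=1$, the element $z$ becomes
$$\frac{(x_1^2+x_2^2+x_3^2)^2}{x_1x_2^2x_3^2}.$$
This is the function attached to a notched arc on the once-punctured torus, whose tagged arc complex is known to be disconnected [FST].

## 8. Quantum analogue

Consider a quantum cluster algebra of Berenstein and Zelevinsky [BZ], with any compatible pair. The Newton polytope of an element of a quantum torus is formed from the exponents of the mutable variables. The quantum upper cluster algebra is the intersection of the quantum tori of all seeds.

**Theorem 8.1.** *A quantum cluster monomial $z$ has the same Newton polytope as the corresponding classical one. If an element of the quantum upper cluster algebra is supported in $U(z)$, then it equals $zc$, where $c$ lies in the quantum torus of the frozen variables. In particular, Theorem 5.2 holds for quantum cluster variables.*

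*Proof.* Give the frozen variables weight zero. A quantum torus is a domain, so $h_f(\xi)$ is additive on products and extends to the skew field of fractions.

Let $\mathcal D$ be the skew subfield generated by all variables other than $X_k$. The exchange relation has the form $X_kX_k'=P$, where $P\in\mathcal D$ is a binomial. Conjugation by $X_k$ or $X'_k$ preserves $\mathcal D$ and the function $h$ on it. Hence $X_k^j=(X_k')^{-j}P_j$, with $P_j\in\mathcal D$ and $h_{P_j}=jh_P$.

The computation of Lemma 3.2 now applies to sums $\sum_jX_k^jg_j$ with $g_j\in\mathcal D$, and it gives the same maps $\tau_k$. The proof of Theorem 5.1 then carries over unchanged. $\square$
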